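\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Motivic series of toric singularities]{Motivic series of
toric singularities without resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise proved that the motivic Igusa Poincar\'e series of a toric
surface singularity determines the entries of its continued fraction
up to order. His proof goes through an embedded resolution, a
motivic integral and a study of poles. We show that it is enough to
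count the coordinate axes contained in the jet schemes, because
their number can be read off from the series modulo $(\LL-1)^2$. We
also remove resolution of singularities from the proof of his
criterion for the equality of the geometric and arithmetic
Poincar\'e series of a toric variety. Finally, we give a short closed
formula for the Igusa series of a toric surface.
\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$ of characteristic zero. Toric varieties are
normal, and tori are split over $k$.

For a system of equations over $\Z_p$, one can count all solutions
modulo $p^{n+1}$, or only those that come from exact solutions.
Denef and Loeser carried both counts over to geometry, with jets in
the role of approximate solutions \cite{DL99,DL01}. The first count
becomes the motivic Igusa Poincar\'e series $Q_{geom}$. The second
has two analogues, $P_{geom}$ and $P_{arith}$, according to whether
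or not the field may be enlarged when a jet is lifted to an arc.

For a toric surface singularity, $P_{geom}$ was found by
Lejeune-Jalabert and Reguera \cite{LR}. Nicaise \cite{Nic} answered
their questions about the other two series with two theorems. The
first says that $P_{geom}=P_{arith}$ for toric varieties satisfying
a combinatorial condition $(*)$, which holds for all surfaces. The
second says that the series $Q_{geom}$ of a toric surface
singularity determines the entries $c_1,\ldots,c_t$ of its
Hirzebruch--Jung continued fraction, up to order. This second
theorem is by far the harder one in \cite{Nic}. It is reached by
building an embedded resolution, evaluating a motivic integral on
it, and analysing the poles and residues of the result.

Both questions have been studied by other means. The equality
$P_{geom}=P_{arith}$ for toric surfaces also follows from a theorem
on varieties with a special embedded resolution \cite{Nic2}. Cobo
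Pablos and Gonz\'alez P\'erez \cite{CG} generalized the criterion
$(*)$ as a consequence of their computation of $P_{arith}$ for all
affine toric varieties. Mourtada \cite{Mou} classified the
irreducible components of the jet schemes of a toric surface, and
showed that their numbers and dimensions carry the same information
as $Q_{geom}$.

Our main point is that the second theorem needs neither a
resolution, nor the components of the jet schemes, nor a formula for
$Q_{geom}$. A three-dimensional torus acts on the space
$\cL_n(V)_O$ of $n$-jets through the singular point $O$ of the
surface $V$. Discarding the orbits of dimension at least two leaves
only some coordinate axes, and counting these gives
\[
[\cL_n(V)_O]\equiv 1+\Bigl((t+2)n-\sum_{i=1}^t\lfloor
n/c_i\rfloor\Bigr)(\LL-1)\pmod{(\LL-1)^2}.
\]
The $c_i$ can be read off from the right hand side.

The paper is arranged as follows. Section \ref{series} defines the
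three series. Section \ref{arith} proves the first theorem (Theorem
\ref{equal} and Corollary \ref{surf}). Here we keep Nicaise's idea
of truncating an arc in a suitable basis. What we remove is the
toric resolution, the lifting of arcs to it, and the decomposition
of the series along orbits. Section \ref{equations} derives the
classical equations of a toric surface, and Section \ref{extract}
proves the second theorem (Theorem \ref{info}). In Section
\ref{comput}, which is not needed for either theorem, we compute the
whole series $Q_{geom}$ (Proposition \ref{formula}) and compare the
result with \cite{Nic}.

\section{The three Poincar\'e series}\label{series}
Let $X$ be an affine variety over $k$. We write $\cL_n(X)$ and
$\cL(X)$ for its schemes of $n$-jets and of arcs. Their points over
a field $K\supset k$ are the points of $X$ over $K[\e]/(\e^{n+1})$
and over $K[[\e]]$. The truncation map is
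$j^n:\cL(X)\to\cL_n(X)$, and its image is constructible \cite{Gr}.
For a closed subvariety $Z$ of $X$, a subscript $Z$ restricts to
jets or arcs with origin in $Z$. Let $K_0(Var_k)$ be the
Grothendieck ring of varieties, and $\LL=[\A^1_k]$. The Igusa and
geometric series of $X$ at $Z$ are
\[
Q_{geom}(T)=\sum_{n\geq 0}[\cL_n(X)_Z]\,T^n,\qquad
P_{geom}(T)=\sum_{n\geq 0}[j^n(\cL(X)_Z)]\,T^n .
\]

By Greenberg's theorem \cite{Gr}, there is a ring formula
$\varphi_n$ that defines, over each field $K\supset k$, the set of
$n$-jets of $K$-rational points of $\cL(X)_Z$. Denef and Loeser
\cite{DL01,DL02} attach to each ring formula $\varphi$ an element
$\chi_c([\varphi])$ of $K_0^{mot}(Var_k)\otimes\Q$, where
$K_0^{mot}(Var_k)$ is the image of $K_0(Var_k)$ in the Grothendieck
ring of Chow motives. The arithmetic series of $X$ at $Z$ is
\[
P_{arith}(T)=\sum_{n\geq 0}\chi_c([\varphi_n])\,T^n .
\]
The choice $Z=X$ gives the global series.

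We use two standard facts about these rings.
\begin{itemize}
\item[(a)] If $\varphi$ defines, over every field $K\supset k$, the
set of $K$-points of a constructible set $C$, then
$\chi_c([\varphi])$ is the image of $[C]$. This is part of the
construction of $\chi_c$.
\item[(b)] An integer $a$ is determined by the class of $a(\LL-1)$
modulo $(\LL-1)^2$, in $K_0(Var_k)$ or in $K_0(Var_k)[\LL^{-1}]$.
Indeed, the virtual Poincar\'e polynomial is a ring morphism to
$\Z[z,z^{-1}]$ with $\LL\mapsto z^2$ (it exists by \cite{Bit}, for
instance), and $(z^2-1)^2$ divides $a(z^2-1)$ only if $a=0$.
\end{itemize}

\section{The arithmetic series of a toric variety}\label{arith}
Let $N$ and $M$ be dual lattices of rank $d$, let $\sigma$ be a
strictly convex rational cone in $N_\R$, and put
$S=\check\sigma\cap M$ and $X=\Spec k[S]$. An arc on $X$ over a
field $F$ is a morphism of monoids $S\to(F[[\e]],\cdot)$. For a face
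$\tau$ of $\sigma$, the lattice $M_\tau=M/(\tau^\perp\cap M)$ is dual
to the lattice spanned by $\tau\cap N$. Let $G_\tau$ be the minimal
generating set of $\check\tau\cap M_\tau$. Nicaise's condition is
the following.
\begin{itemize}
\item[$(*)$] For each face $\tau$ and each $\nu\in N$ in its
relative interior, $G_\tau$ contains a basis $\mu_1,\ldots,\mu_r$ of
$M_\tau$ such that
$\langle\mu,\nu\rangle\geq\langle\mu_i,\nu\rangle$ whenever
$\mu\in G_\tau$ and $\mu_i$ occurs in $\mu$ with nonzero
coefficient.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1]{Nic}}]\label{equal}
Under condition $(*)$, the series $P_{geom}$ and $P_{arith}$ of $X$
agree over $K_0^{mot}(Var_k)\otimes\Q$, both globally and at any
closed subvariety.
\end{theorem}

\begin{proof}
Let $k\subset K\subset F$ be fields, and let $\psi:S\to F[[\e]]$ be
an arc whose $n$-jet $\gamma$ is $K$-rational. By (a), it is enough
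to find a $K$-rational arc with $n$-jet $\gamma$.

The set where $\psi$ is nonzero is a face of $S$. So it equals
$S\cap w^\perp$ for some $w\in\sigma\cap N$, and it spans a direct
summand of $M$ \cite[\S 3.1]{Ful}. Hence some group morphism
$g:M\to F((\e))^\times$ agrees with $\psi$ on this set. Replace
$g(m)$ by $g(m)\e^{a\langle m,w\rangle}$, with $a$ large. On each of
the finitely many generators of $S$, either $g$ still agrees with
$\psi$, or $\psi$ vanishes and $g$ has order greater than $n$. Thus
$g$ is also an arc with $n$-jet $\gamma$.

The vector $\nu=\ord\circ g\in\sigma\cap N$ lies in the relative
interior of a face $\tau$. Then $g$ is an arc on the open subset
$U=\Spec k[\check\tau\cap M]$ of $X$, and $\gamma$ is a $K$-rational
jet on $U$. Choose a splitting $M=M_\tau\oplus(\tau^\perp\cap M)$,
and extend the basis in $(*)$ by a basis $\mu_{r+1},\ldots,\mu_d$ of
the second summand. Every $\mu_i$ lies in $\check\tau\cap M$, so the
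$n$-jet of $g(\mu_i)$ has coefficients in $K$. We can therefore
define $g':M\to K((\e))^\times$ by choosing $g'(\mu_i)\in K[[\e]]$
with the same order and the same $n$-jet as $g(\mu_i)$. Since
$\ord\circ g'=\nu$, this is a $K$-rational arc on $U$.

It remains to check that $g'(\mu)\equiv g(\mu)$ modulo $\e^{n+1}$
for $\mu$ in the generating set
$G_\tau\cup\{\pm\mu_{r+1},\ldots,\pm\mu_d\}$ of $\check\tau\cap M$.
If $\langle\mu,\nu\rangle>n$, both sides vanish. Otherwise, each
$\mu_i$ occurring in $\mu$ satisfies
$\langle\mu_i,\nu\rangle\leq\langle\mu,\nu\rangle\leq n$, so that
$g'(\mu_i)/g(\mu_i)$ lies in the multiplicative group
$1+\e^{n+1-\langle\mu,\nu\rangle}F[[\e]]$. Then $g'(\mu)/g(\mu)$
lies in this group too, which is the required congruence.
\end{proof}

From now on, $V$ is the singular toric surface given by the cone
$\sigma$ spanned by $(1,0)$ and $(p,q)$, with $0<p<q$ coprime, and
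$O$ is its singular point. Let $c_1,\ldots,c_t\geq 2$ be the entries
of the Hirzebruch--Jung continued fraction of $q/p$. We recall the
classical description of $S$ \cite[\S 2.6]{Ful}, \cite[\S 1.6]{Oda}.
Its minimal generators $u_0=(0,1),u_1,\ldots,u_{t+1}=(q,-p)$ lie on
distinct rays, in this order. Any two consecutive ones form a basis
of $M$, and
\begin{equation}\label{rec}
u_{i-1}+u_{i+1}=c_iu_i\qquad(1\leq i\leq t).
\end{equation}

\begin{corollary}\label{surf}
For the surface $V$ we have $P_{geom}=P_{arith}$, globally and at
$O$.
\end{corollary}

\begin{proof}
If $\tau\neq\sigma$, then $G_\tau$ is itself a basis. If $\nu$ is
interior to $\sigma$, the sequence $\langle u_i,\nu\rangle$ is
convex by \eqref{rec}. Its two smallest terms can thus be taken at
consecutive indices, and these give the basis required by $(*)$.
\end{proof}

\section{The equations of a toric surface}\label{equations}
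The characters $x_0,\ldots,x_{t+1}$ corresponding to
$u_0,\ldots,u_{t+1}$ embed $V$ in $\A^{t+2}_k$, with $O$ at the
origin. The equations are due to Riemenschneider \cite{Rie}. We
include a proof for completeness.

\begin{lemma}\label{ideal}
The ideal of $V$ is generated by the relations
\begin{equation}\label{eq}
x_{a-1}x_{b+1}=x_ax_b\prod_{l=a}^{b}x_l^{c_l-2}\qquad(1\leq a\leq
b\leq t).
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{rec} over $a\leq i\leq b$ shows that \eqref{eq} holds
on $V$. If the first and last variables of a monomial are $x_{a-1}$
and $x_{b+1}$ with $a\leq b$, we apply \eqref{eq} until one of them
disappears. This narrows the range of indices, so every monomial
reduces to one of the form $x_i^\alpha x_{i+1}^\beta$. Distinct
monomials of this form give distinct characters, because the cones
spanned by the pairs $u_i,u_{i+1}$ subdivide $\check\sigma$. They
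are therefore linearly independent on $V$.
\end{proof}

\section{Reading the continued fraction from the Igusa
series}\label{extract}
Let $Q_{geom}$ be the Igusa series of $V$ at $O$. The global series
carries the same information: $V\setminus\{O\}$ is smooth with class
$\LL^2-1$, so the two series differ by $(\LL^2-1)/(1-\LL^2T)$.

It is classical that the Euler characteristic of a variety with a
torus action depends only on the fixed points \cite{BB}. We go one
order further in $\LL-1$ and keep the one-dimensional orbits as
well. This device, with pairwise independent weights, is familiar
from equivariant cohomology \cite{GKM}.

\begin{theorem}[{cf.\ \cite[Theorem 2]{Nic}}]\label{info}
For all $n\geq 0$, we have in $K_0(Var_k)$
\[
[\cL_n(V)_O]\equiv 1+a_n(\LL-1)\pmod{(\LL-1)^2},\qquad
a_n=(t+2)n-\sum_{i=1}^t\lfloor n/c_i\rfloor .
\]
Consequently $Q_{geom}(T)$ determines $t$ and the unordered list
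$c_1,\ldots,c_t$, with repetitions.
\end{theorem}

\begin{proof}
Write a jet through $O$ as $x_i=\sum_{j=1}^n x_{ij}\e^j$, for
$0\leq i\leq t+1$. This embeds $Y=\cL_n(V)_O$ in the affine space
with the $(t+2)n$ coordinates $x_{ij}$. The torus of $V$ and the
rescalings of $\e$ together give an action of $\G_m^3$ on $Y$, for
which $x_{ij}$ has weight $(u_i,j)\in M\oplus\Z$. Any two of these
weights are linearly independent, since the $u_i$ are nonzero and
pairwise non-proportional.

Partition $Y$ into the sets $Y_I=Y\cap\G_m^I$, where $I$ is the set
of nonzero coordinates. The group $\G_m^3$ acts on $\G_m^I$ by
translations, through a subtorus $H$ whose dimension is the rank of
the weights in $I$. A subtorus of a split torus is a direct factor,
say $\G_m^I=H\times H'$, and so $Y_I\cong H\times(Y_I\cap H')$. If
$|I|\geq 2$, then $\dim H\geq 2$, and $(\LL-1)^2$ divides $[Y_I]$.

For $I=\emptyset$ we get the zero jet, with class $1$. For
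$I=\{x_{ij}\}$ we must test the tuples with $x_i=\lambda\e^j$,
$\lambda\neq 0$, and $x_l=0$ for $l\neq i$. The only monomials in
\eqref{eq} that involve a single variable are
$x_1^{c_1},\ldots,x_t^{c_t}$, which occur for $a=b$. Hence $Y_I$ is
empty if $1\leq i\leq t$ and $jc_i\leq n$, and $Y_I=\G_m$ in the
remaining $a_n$ cases. This proves the congruence.

By (b), the series determines every $a_n$. Now $a_1=t+2$, and for
$n\geq 1$,
\[
a_1-(a_n-a_{n-1})=\#\{i\mid c_i\text{ divides }n\}.
\]
By induction on $n$, these numbers determine $\#\{i\mid c_i=n\}$.
\end{proof}

In particular, $Q_{geom}$ determines the embedding dimension $t+2$
and the multiplicity $t+1$ of $V$ at $O$.

\section{The computation of the whole series}\label{comput}
The equations \eqref{eq} also give $Q_{geom}$ exactly. The formula
is symmetric in the $c_i$, so Theorem \ref{info} extracts all the
information that the series contains. We sort jets by a coordinate
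$x_i$ of least order and reduce to one equation in three variables,
as Mourtada does in his study of irreducible components
\cite[\S 4]{Mou}.

\begin{prop}\label{formula}
Put $A=\LL^2T$ and $B=\LL^{t+2}T^2$. Then
\begin{align*}
Q_{geom}(T)={}&\frac{1+\LL^{t+2}T}{1-B}
+\frac{(\LL^2-1)B}{(1-A)(1-B)}\\
&+\frac{(\LL-1)(\LL-A)}{(1-A)^2}\sum_{i=1}^t
\Bigl(\frac{1}{1-B}-\frac{1}{1-A^{c_i-2}B}\Bigr).
\end{align*}
\end{prop}

\begin{proof}
If all $x_l$ have order greater than $n/2$, then \eqref{eq} holds
automatically modulo $\e^{n+1}$. These jets form an affine space of
dimension $(t+2)\lceil n/2\rceil$, and they give the first term.

For any other jet through $O$, let $m\geq 1$ be the least order of a
coordinate, and let $i$ be the least index with $\ord x_i=m$. Write
$n=2m+s$ with $s\geq 0$. Put $x_l=x_iy_l$, where $y_i=1$ and $y_l$
is well defined modulo $\e^{m+s+1}$. Then \eqref{eq} becomes
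\[
y_{a-1}y_{b+1}\equiv y_ay_b\prod_{l=a}^b(x_iy_l)^{c_l-2}
\pmod{\e^{s+1}}.
\]
The equations with $a-1=i$ successively express
$y_{i+2},\ldots,y_{t+1}$ as polynomials in $x_i$ and $y_{i+1}$.
Those with $b+1=i$ express $y_{i-2},\ldots,y_0$ as polynomials in
$x_i$ and $y_{i-1}$, divisible by $y_{i-1}$. So for $i\geq 1$, the
minimality of $i$ just says that $y_{i-1}(0)=0$. If $1\leq i\leq t$,
the equation with $a=b=i$ is
\begin{equation}\label{chart}
y_{i-1}y_{i+1}\equiv x_i^{c_i-2}\pmod{\e^{s+1}}.
\end{equation}
The other equations impose nothing further. Indeed, after
substitution they are polynomial relations between the rational
functions $x_i$ and $x_{i\pm1}/x_i$ on $V$. These functions generate
a field of transcendence degree two. So every such relation is a
multiple of the irreducible polynomial $y_{i-1}y_{i+1}-x_i^{c_i-2}$
if $1\leq i\leq t$, and is zero if $i=0$ or $i=t+1$.

The choice of $x_i$ and of the last $m$ coefficients of each $y_l$
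with $l\neq i$ contributes a factor $(\LL-1)\LL^{m(t+2)+s}$. Let
$\LL^sw_i$ be the factor contributed by the choice of $y_{i\pm1}$
modulo $\e^{s+1}$. The triple $(m,s,i)$ then adds
$(\LL-1)B^mA^sw_i$ to the series. We have $w_0=\LL$ and $w_{t+1}=1$,
and summing these over $m\geq1$ and $s\geq0$ gives the second term.

Let $1\leq i\leq t$ and $\delta=m(c_i-2)$. In \eqref{chart}, a
nonzero $y_{i-1}$ can have any order $v$ with
$1\leq v\leq\min(\delta,s)$. It determines $y_{i+1}$ up to its last
$v$ coefficients, so each $v$ contributes
$(\LL-1)\LL^{s-v}\LL^v$. The value $y_{i-1}=0$ is possible exactly
when $s<\delta$, and it contributes $\LL^{s+1}$. Hence
\[
\sum_{s\geq0}w_iA^s
=(\LL-1)\sum_{s\geq 0}\min(\delta,s)A^s
+\LL\sum_{0\leq s<\delta}A^s
=\frac{(\LL-A)(1-A^\delta)}{(1-A)^2}.
\]
Multiplying by $(\LL-1)B^m$ and summing over $m$ and $i$ gives the
third term.
\end{proof}

\noindent\textit{Remark:} In the variable $d$ of \cite{Nic}, for
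which $T=\LL^{-d-t-2}$, the denominators above give the candidate
poles $-t$ and $-t+(t-2)/c$, with $c\in\{2,c_1,\ldots,c_t\}$. For
$t\geq2$, none of them exceeds $-(t+2)/2$. The arXiv version of
\cite{Nic} reports a larger pole when $t\geq 2$ and some $c_i>3$, so
in that case its formula disagrees with Proposition \ref{formula}.
We note that the ideal of $V$ is described there by the relations
\eqref{eq} with $a=b$ alone. For $t\geq 2$ these are also satisfied
by $(1,0,\ldots,0,1)$, which is not a point of $V$. The statement of
\cite[Theorem 2]{Nic} is unaffected, as Theorem \ref{info} shows.

\end{document}
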